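\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\VC}{\operatorname{VC}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Quantitative Composition Lemmas]{On $n$-dependent relations. Quantitative Composition Lemmas and hypergraph regularity}
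\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative form of the Composition Lemma of Chernikov--Hempel and Chernikov--He. Compose a formula of an $n$-dependent theory with arbitrary $k$-ary functions of $kn+1$ variables. Up to measure $\eps$, the resulting relation is a union of parts of a partition into $\exp(O(\log^2(1/\eps)))$ cylinder intersections, and for NIP theories polynomially many parts suffice. The first bound comes from a quasi-polynomial regularity lemma for all hypergraphs of bounded $\VC_r$-dimension. For stable theories we obtain a stronger form of regularity, which gives a Composition Lemma for NFOP$_k$ in every arity. We apply these results to multilinear forms, and show that the exponent in the Array Shattering Lemma cannot be improved uniformly.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

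This article concerns the structure of relations obtained by substituting arbitrary functions into a tame formula. Tameness is measured by Shelah's hierarchy of \emph{$n$-dependent} theories, whose first level is NIP. A formula in $n+1$ groups of variables is $n$-dependent when its \emph{$\VC_n$-dimension} is finite, that is, when its instances do not shatter arbitrarily large $n$-dimensional boxes \cite{CPT}. The main tool for verifying this property in algebraic examples is the following \emph{Composition Lemma}.

\begin{fact}\label{fac: CL}
Let $n,k\geq1$, and let $\M$ be an $\mathcal L'$-structure with an $n$-dependent reduct to $\mathcal L\subseteq\mathcal L'$. Suppose that $\psi(y_0;y_1,\ldots,y_{kn})$ is obtained from an $\mathcal L$-formula by substituting $\mathcal L'$-definable functions, each depending on at most $k$ of the $y_i$. Then $\psi$ is $kn$-dependent.
\end{fact}

\noindent Chernikov and Hempel proved this for $n=1$, first for $k=2$ \cite{CH2} and then for all $k$ \cite[Theorem 3.24]{CH3}. They deduced that non-degenerate alternating $k$-linear forms over NIP fields are $k$-dependent. The general case was their Conjecture 3.27. It was recently established by Chernikov and He \cite{CHe}, who also showed that $kn$ is optimal and that it is not enough to assume tameness of the single formula involved.

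The qualitative statement is thus settled, and we turn to bounds (compare \cite[Problem 3.26(1)]{CH3}). A \emph{cylinder intersection} in $Y_0\times\cdots\times Y_r$ is an intersection of sets each of which ignores one coordinate. By a theorem of Chernikov and Towsner \cite{CT1}, bounded $\VC_r$-dimension is equivalent to being approximable, for every product measure, using a bounded number of cylinder intersections. So Fact \ref{fac: CL} asserts that a certain number is finite. Our main result bounds that number.

\begin{theorem*}[Quantitative Composition Lemma, Theorem \ref{thm: main} and Corollary \ref{cor: n=1}]
Let $T$ be $n$-dependent, $\varphi$ a formula and $k\geq1$. There is a constant $C$ with the following property. Let $\psi$ be a relation on a product $Y_0\times\cdots\times Y_{kn}$ of finite sets, obtained by substituting into $\varphi$ arbitrary functions of at most $k$ coordinates. Then for every product probability measure and every $0<\eps\leq1/2$ there is a partition into at most
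\[
\exp\bigl(C\log^2(1/\eps)\bigr)
\]
cylinder intersections such that $\psi$ differs from a union of parts on a set of measure at most $\eps$. If $n=1$, then $\eps^{-C}$ parts suffice.
\end{theorem*}

\noindent For $n=1$ the bound is optimal up to the value of $C$ (Remark \ref{rem: order}), and the proof is independent of Fact \ref{fac: CL}. For $n\geq2$ we use Fact \ref{fac: CL}, and we have not been able to decide whether the bound can be made polynomial (Problem \ref{prob}).

In Section \ref{sec: quasi} we obtain the general bound from a purely combinatorial theorem.

\begin{theorem*}[Theorem \ref{thm: VC}]
For every $r$, the conclusion above, with $\exp(C\log^2(1/\eps))$ parts, holds for every relation on $Y_0\times\cdots\times Y_r$ of $\VC_r$-dimension less than $d$, with $C=C(r,d)$.
\end{theorem*}

\noindent For $r=1$ polynomial bounds are classical \cite{AFN,LS}. For general $r$ the proof in \cite{CT1} is infinitary and gives no explicit bound. For $r=2$, quantitative results are due to Terry and Wolf \cite{TW}, Terry \cite{Te}, and Gishboliner, Shapira and Wigderson \cite{GSW}. These papers ask for more than we do: their parts are the triads of a partition of the vertices and pairs into quasirandom pieces, and for such partitions tower-type bounds are unavoidable. Also, unlike in \cite{CT1}, our parts need not be Boolean combinations of fibers of the relation. For partitions into arbitrary cylinder intersections, we know of no earlier bound below exponential in a power of $1/\eps$, for any $r\geq2$.

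Our proof constructs a short communication protocol in the ``number on the forehead'' model \cite{CFL}. For two players, the link between VC-dimension and communication goes back to Kremer, Nisan and Ron \cite{KNR}; see \cite{JZ} for non-product measures. We combine four known techniques: conditionally independent copies, as in entropy proofs of cases of Sidorenko's conjecture \cite{CKLL}; the hybrid argument \cite{Yao}; rejection sampling, as in \cite{HJMR}; and boosting through the minimax theorem \cite{Fr,Im}. The new observation is that the players can cheaply grow a random box around their input, one direction at a time, and that a pattern missing from this box predicts the relation at the input.

In Section \ref{sec: NIP} we consider NIP and stable theories, allowing any number of variables.

\begin{theorem*}[Theorems \ref{thm: NIP} and \ref{thm: stable}, Corollary \ref{cor: FOP}]
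A composition of a formula of an NIP theory with $k$-ary functions is approximated by a partition into $\eps^{-C}$ intersections of $k$-ary relations. If the theory is stable, then after discarding a set of measure $\eps$ from each face, the error can be made arbitrarily small as a function of the number of parts. In particular, such a composition in $k+1$ variables is NFOP$_k$.
\end{theorem*}

\noindent For $k=1$ these are versions of the regularity lemmas for NIP hypergraphs \cite{CSt,FPS} and for stable graphs \cite{MS}. The form of regularity in the stable case is studied as a notion of higher-arity stability in \cite{TW,CT2}. The NFOP$_k$ statement was proved for $k=2$ by Abd Aldaim, Conant and Terry \cite{ACT}. A strengthening for $k=2$, to Takeuchi's NOP$_2$, is announced in \cite{CH3}; Corollary \ref{cor: FOP} contains it. As in \cite{CHe}, we argue by removing one of the functions at a time. In place of indiscernibles we use sample compression \cite{LW} and Littlestone's learning algorithm \cite{Li}.

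In Section \ref{sec: forms} we deduce polynomial regularity for multilinear forms over NIP fields, and show that the theory of alternating $n$-linear forms over $K$ is NFOP$_n$ exactly when $K$ is stable. Finally, in Section \ref{sec: discussion} we examine the other natural way to quantify the Composition Lemma, by counting sets as in the Array Shattering Lemma \cite[Lemma 3.23]{CH3}. We show that no fixed saving in its exponent is possible, even for stable theories.

\subsection*{Notation}
We write $[N]=\{1,\ldots,N\}$, and $\log$ is the natural logarithm. Relations are identified with their $\{0,1\}$-valued indicator functions. Throughout, $T$ is a complete theory and $\M\models T$. Given non-empty finite sets $(Y_i:i\in I)$, with $I$ finite, we put $Y=\prod_{i\in I}Y_i$ and $Y_s=\prod_{i\in s}Y_i$ for $s\subseteq I$. The projection of $y\in Y$ to $Y_s$ is $y_s$. A \emph{product measure} is a product $\mu$ of probability measures $\mu_i$ on the $Y_i$, and $\mu_s$ is its marginal on $Y_s$.

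\section{Cells and compositions}

\subsection{Cells and protocols}

\begin{defn}
A \emph{complex} on $I$ is a non-empty family $\Delta$ of subsets of $I$, called \emph{faces}, which is closed under taking subsets.
\begin{enumerate}
\item A \emph{$\Delta$-cell} is a set $\{y\in Y: y_s\in A_s\text{ for all }s\in\Delta\}$, where $A_s\subseteq Y_s$.
\item For $H:Y\to\{0,1\}$, let $\cell_\Delta(H,\mu,\eps)$ be the least $m$ for which there are a partition of $Y$ into $m$ $\Delta$-cells and a function $g$, constant on each part, with $\mu(g\neq H)\leq\eps$.
\end{enumerate}
When $\Delta$ consists of all proper subsets of $I$, the $\Delta$-cells are the cylinder intersections, and we write $\cell(H,\mu,\eps)$.
\end{defn}

A \emph{protocol} is a finite binary decision tree with leaves labelled $0$ or $1$, in which the test at each internal node is a function of $y_{I\setminus\{i\}}$ for some $i\in I$. We say that \emph{player $i$}, who sees every coordinate except $y_i$, \emph{announces} the result of this test. The \emph{cost} of a protocol is its depth. The inputs reaching a given leaf form a cylinder intersection. Hence if a protocol of cost $c$ agrees with $H$ outside a set of measure $\eps$, then $\cell(H,\mu,\eps)\leq2^c$.

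\subsection{Compositions and $\VC_r$-dimension}

\begin{defn}
Let $\Delta$ be a complex, and let $\varphi((x_s)_{s\in\Delta})$ be a formula with a (possibly empty) tuple of variables for each face. A \emph{$\Delta$-composition of $\varphi$} is a relation $\psi$ on $Y$ of the form
\[
\psi(y)=1\iff\M\models\varphi\bigl((f_s(y_s))_{s\in\Delta}\bigr),
\]
where $\M\models T$, the finite sets $Y_i$ and the functions $f_s:Y_s\to\M^{x_s}$ are arbitrary. If $\Delta$ consists of the sets of size at most $k$, we call $\psi$ a \emph{$k$-ary composition}.
\end{defn}

Any substitution of functions of at most $k$ coordinates takes this form after grouping the variables of $\varphi$. Parameters are allowed, as values of $f_\emptyset$.

For $H:Y_0\times\cdots\times Y_r\to\{0,1\}$, a \emph{$d$-box} is a set $A_1\times\cdots\times A_r$ with $A_i\subseteq Y_i$ and $|A_i|=d$. It is \emph{shattered} if every $\{0,1\}$-valued function on it is the restriction of $H(z,\cdot)$ for some $z\in Y_0$. The largest $d$ for which some $d$-box is shattered is $\VC_r(H)$.

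\begin{lemma}\label{lem: uniform}
If $T$ is $n$-dependent, then for every $k$ and $\varphi$ there is $d$ such that $\VC_{kn}(\psi)<d$ for all $k$-ary compositions $\psi$ of $\varphi$ on $Y_0\times\cdots\times Y_{kn}$.
\end{lemma}
\begin{proof}
Otherwise take a counterexample for each $d$, regarding the $Y_i$ as new sorts and the $f_s$ as new function symbols. A non-principal ultraproduct contradicts Fact \ref{fac: CL}.
\end{proof}

The next lemma shows that any uniform bound on the number of cells implies the conclusion of Fact \ref{fac: CL}.

\begin{lemma}\label{lem: converse}
If $\cell(H,\mu,1/4)\leq m$ for every product measure $\mu$ on $Y_0\times\cdots\times Y_r$, then $\VC_r(H)\leq8m(r+1)$.
\end{lemma}
\begin{proof}
Suppose a $d$-box is shattered. Then every $g:[d]^{r+1}\to\{0,1\}$ is the pullback of $H$ under coordinatewise maps. Apply the hypothesis to the image of the uniform measure. We find that $g$ agrees with a union of $m$ cylinder intersections on at least $3/4$ of $[d]^{r+1}$. There are at most $2^{m(r+1)d^r}$ such unions. By Hoeffding's inequality, each is this close to at most a fraction $\exp(-d^{r+1}/8)$ of all $g$. Hence $d\leq8m(r+1)$.
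\end{proof}

\section{Quasi-polynomial regularity and the Composition Lemma}\label{sec: quasi}

The following is the main combinatorial result of the paper.

\begin{theorem}\label{thm: VC}
For all $r\geq1$ and $d\geq2$ there is $C=C(r,d)$ such that the following holds. Let $H:Y_0\times\cdots\times Y_r\to\{0,1\}$ satisfy $\VC_r(H)<d$, let $\mu$ be a product measure, and let $0<\eps\leq1/2$. Then some protocol of cost at most $C\log^2(1/\eps)$ agrees with $H$ outside a set of measure $\eps$. In particular,
\[
\cell(H,\mu,\eps)\leq\exp\bigl(C\log^2(1/\eps)\bigr).
\]
\end{theorem}

We fix $r,d,H,\mu$ as in the theorem and put $D:=d^r$. We first find a protocol of cost $O(\log K)$ which does slightly better than a random guess under a given measure $\nu\leq K\mu$. It is essential that $\nu$ need not be a product measure.

\subsection{Random boxes}\label{sec: boxes}
Let $K\geq2$, and let $\nu$ be a probability measure on $Y$ with $\nu(y)\leq K\mu(y)$ for all $y$. For $0\leq i\leq r$ we define a probability measure $\nu_i$ on
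\[
\Omega_i:=Y_0\times Y_1^d\times\cdots\times Y_i^d\times Y_{i+1}\times\cdots\times Y_r.
\]
Put $\nu_0:=\nu$. For $i\in[r]$ write $\Omega_{i-1}=U_i\times Y_i$, where $U_i$ collects the other factors, so that $\Omega_i=U_i\times Y_i^d$. Let $\lambda_i$ be the marginal of $\nu_{i-1}$ on $U_i$, and define the conditional density $q_i$ by
\[
\nu_{i-1}(u,a)=\lambda_i(u)\,q_i(u,a)\,\mu_i(a),
\]
with $q_i(u,a):=1$ when $\lambda_i(u)\mu_i(a)=0$. Then set
\begin{equation}\label{eq: copies}
\nu_i(u,a_1,\ldots,a_d):=\lambda_i(u)\prod_{j=1}^d q_i(u,a_j)\mu_i(a_j).
\end{equation}
Thus $\nu_i$ replaces the $i$th coordinate by $d$ copies that are conditionally independent given everything else. Inductively, each $\nu_i$ is absolutely continuous with respect to the corresponding product of copies of $\mu_0,\ldots,\mu_r$.

\begin{lemma}\label{lem: entropy}
Let $0<\tau<1$ and $Q:=\exp((1+D\log K)/\tau)$. Then $\nu_{i-1}(q_i>Q)\leq\tau$ for every $i\in[r]$.
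\end{lemma}
\begin{proof}
Let $R_i$ and $R_i'$ be the relative entropies of $\nu_i$ and $\lambda_i$ with respect to the corresponding product measures. Put $J_i:=\mathbb E_{\nu_{i-1}}\log q_i$. This is an average of relative entropies, so $R_i'$ and $J_i$ are both non-negative. By the definition of $q_i$ and \eqref{eq: copies},
\[
R_{i-1}=R_i'+J_i,\qquad R_i=R_i'+dJ_i\leq dR_{i-1}.
\]
As $R_0\leq\log K$, we get $J_i\leq R_{i-1}\leq D\log K$. Since $-t\log t\leq1$ on $[0,1]$, the negative part of $\log q_i$ has $\nu_{i-1}$-expectation at most $1$. Its positive part therefore has expectation at most $1+D\log K$, and Markov's inequality applies.
\end{proof}

The next lemma lets a player who knows a density communicate a sample from it.

\begin{lemma}\label{lem: rejection}
Let $\rho$ be a probability measure on a finite set, $Q\geq1$, $0<\tau<1$ and $N:=\lceil2Q\log(1/\tau)\rceil$. Take independent random variables $b_t\sim\rho$ and $\xi_t$ uniform in $[0,1]$, for $t\in[N]$. Given a probability density $q$ with respect to $\rho$, let $t(q)$ be the least $t$ with $Q\xi_t\leq q(b_t)$, or $1$ if there is none. Then the law of $b_{t(q)}$ is within total variation distance $2\beta+\tau$ of $q\rho$, where $\beta:=(q\rho)(q>Q)$.
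\end{lemma}
\begin{proof}
We may assume $\beta\leq1/2$. The measure $\min(q,Q)\rho$ has mass $m\geq1-\beta$. The probability that no $t$ is accepted is $(1-m/Q)^N\leq\tau$. Given that some $t$ is accepted, $b_{t(q)}$ has law $\min(q,Q)\rho/m$. This law and $q\rho$ both dominate $\min(q,Q)\rho$, so their distance is at most $1-m\leq\beta$.
\end{proof}

\subsection{Prediction from a missing pattern}

\begin{prop}\label{prop: weak}
Let $\gamma:=2^{-D-2}$. There is $C_0=C_0(r,d)$ such that, for every $K\geq2$ and every probability measure $\nu\leq K\mu$, some protocol $h$ of cost at most $C_0\log K$ satisfies $\nu(h=H)\geq1/2+\gamma$.
\end{prop}
\begin{proof}
For $\bar a=(\bar a_1,\ldots,\bar a_r)\in Y_1^d\times\cdots\times Y_r^d$ and $j\in[d]^r$, write $\bar a[j]:=(a_{1,j_1},\ldots,a_{r,j_r})$. Fix a function $\eta_{\bar a}:[d]^r\to\{0,1\}$ such that
\begin{equation}\label{eq: missing}
\text{no }z\in Y_0\text{ satisfies }H(z,\bar a[j])=\eta_{\bar a}(j)\text{ for all }j\in[d]^r.
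\end{equation}
If each $\bar a_i$ has distinct entries, such a function exists because $\VC_r(H)<d$. Otherwise $\bar a[j]=\bar a[j']$ for some $j\neq j'$, and any function separating $j$ from $j'$ will do.

\smallskip
\noindent\textbf{Step 1: a guessing rule.}
Enumerate $[d]^r$ as $j^1,\ldots,j^D$, and let $(z,\bar a)$ have law $\nu_r$. For $0\leq l\leq D$, let $E_l$ be the event that $H(z,\bar a[j^m])=\eta_{\bar a}(j^m)$ for all $m\leq l$, and let $p_l$ be its probability. Then $p_0=1$, and $p_D=0$ by \eqref{eq: missing}. Hence
\[
\sum_{l=1}^D2^{l-1}(p_{l-1}-2p_l)=p_0-2^Dp_D=1,
\]
and we can fix $l$ with $p_{l-1}-2p_l\geq2^{-D}$. Put $j^*:=j^l$. We guess $H(z,\bar a[j^*])$ as follows: if $E_{l-1}$ holds we answer $1-\eta_{\bar a}(j^*)$, and otherwise we toss a fair coin. The guess is correct with probability
\begin{equation}\label{eq: advantage}
(p_{l-1}-p_l)+\frac{1-p_{l-1}}2=\frac12+\frac{p_{l-1}-2p_l}2\geq\frac12+2\gamma.
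\end{equation}

\smallskip
\noindent\textbf{Step 2: growing the box around the input.}
Let $y$ have law $\nu$. Put $z:=y_0$ and $a_{i,j_i^*}:=y_i$ for $i\in[r]$, so that $(z,\bar a[j^*])=y$. For $i=1,\ldots,r$ in turn, let
\[
u_i:=(y_0,\bar a_1,\ldots,\bar a_{i-1},y_{i+1},\ldots,y_r)\in U_i,
\]
and draw the other $d-1$ entries of $\bar a_i$ independently from $q_i(u_i,\cdot)\mu_i$. By induction and \eqref{eq: copies}, $(u_i,y_i)$ has law $\nu_{i-1}$ and $(u_i,\bar a_i)$ has law $\nu_i$. In particular $(z,\bar a)$ has law $\nu_r$. We call this the \emph{ideal process}. Note that $u_i$ consists only of entries drawn at earlier stages and of coordinates $y_v$ with $v\neq i$.

\smallskip
\noindent\textbf{Step 3: the protocol.}
Let $\tau:=\gamma/(3rd)$, and take $Q$ and $N$ as in Lemmas \ref{lem: entropy} and \ref{lem: rejection}. Then $\log N=O_{r,d}(\log K)$. For now, give the players shared random variables independent of $y$.

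They carry out Step 2 using a fresh list $(b_t,\xi_t)_{t\in[N]}$, with $b_t\sim\mu_i$, for each draw at stage $i$. The entries drawn earlier are known to everyone, so player $i$ knows $u_i$. This player announces $t=t(q_i(u_i,\cdot))$, and $b_t$ becomes the new entry, again known to everyone.

When the box is complete, player $0$ knows $\bar a$ and announces $\eta_{\bar a}$. For each $j\neq j^*$ choose $i\in[r]$ with $j_i\neq j_i^*$. The $i$th coordinate of $\bar a[j]$ is a drawn entry, so player $i$ knows $(z,\bar a[j])$ and announces $H(z,\bar a[j])$. These announcements determine whether $E_{l-1}$ holds, and the protocol outputs the guess from Step 1. Its cost is at most $rd\lceil\log_2N\rceil+2D=O_{r,d}(\log K)$.

\smallskip
\noindent\textbf{Step 4: the error.}
Let $\beta_i(u)$ be the mass that $q_i(u,\cdot)\mu_i$ gives to $\{q_i(u,\cdot)>Q\}$. By Lemma \ref{lem: entropy}, $\mathbb E_{\lambda_i}\beta_i\leq\tau$. Couple the protocol with the ideal process draw by draw. As long as the two agree, Lemma \ref{lem: rejection} allows the next draw at stage $i$ to differ with conditional probability at most $2\beta_i(u_i)+\tau$. In the ideal process $u_i$ has law $\lambda_i$. So each draw is the first disagreement with probability at most $3\tau$, and the processes differ with probability at most $3rd\tau=\gamma$.

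By \eqref{eq: advantage}, the protocol outputs $H(y)$ with probability at least $1/2+\gamma$. By averaging, this remains true for some fixed value of the shared random variables and the coin.
\end{proof}

\subsection{Quantitative Composition Lemma}

\begin{proof}[Proof of Theorem \ref{thm: VC}]
Put $K:=2/\eps$. Let $\mathcal P$ be the finite set of functions computed by protocols of cost at most $C_0\log K$. The probability measures $\nu\leq K\mu$ form a compact convex set. By Proposition \ref{prop: weak} and the minimax theorem, there is a probability measure $\pi$ on $\mathcal P$ such that
\[
\mathbb E_{y\sim\nu}\Pr_{h\sim\pi}[h(y)=H(y)]\geq1/2+\gamma\qquad\text{for all such }\nu.
\]
Let $B$ be the set of $y$ with $\Pr_{h\sim\pi}[h(y)=H(y)]<1/2+\gamma$. Then $\mu(B)<\eps/2$, since otherwise $\nu=\mu(\cdot\mid B)$ would violate this inequality.

Draw $t:=\lceil\log(2/\eps)/(2\gamma^2)\rceil$ functions independently from $\pi$, and let $g$ be their majority vote. For $y\notin B$, Hoeffding's inequality gives $\Pr[g(y)\neq H(y)]\leq\exp(-2\gamma^2t)\leq\eps/2$. So $\mu(g\neq H)\leq\eps$ for some choice of the $t$ functions. Running their protocols in succession computes $g$ at cost at most $tC_0\log K=O_{r,d}(\log^2(1/\eps))$.
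\end{proof}

\begin{theorem}[Quantitative Composition Lemma]\label{thm: main}
Let $T$ be $n$-dependent. For every $k$ and $\varphi$ there is $C$ such that
\[
\cell(\psi,\mu,\eps)\leq\exp\bigl(C\log^2(1/\eps)\bigr)
\]
for all $k$-ary compositions $\psi$ of $\varphi$ on $Y_0\times\cdots\times Y_{kn}$, all product measures $\mu$ and all $0<\eps\leq1/2$.
\end{theorem}
\begin{proof}
Combine Lemma \ref{lem: uniform} with Theorem \ref{thm: VC} for $r=kn$.
\end{proof}

\begin{remark}
Apply either theorem with error $\eps^2/2$, obtaining $m$ parts. The parts on which the relative error exceeds $\eps$ have total measure at most $\eps/2$, and so do the parts of measure less than $\eps/(2m)$. Thus all but measure $\eps$ of $Y$ is covered by disjoint cylinder intersections of measure at least $\exp(-O(\log^2(1/\eps)))$, on each of which the relation has density at most $\eps$ or at least $1-\eps$.
\end{remark}

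\section{Compositions with NIP and stable relations}\label{sec: NIP}

\subsection{Removing a maximal face}\label{sec: remove}
Both theorems of this section are proved by induction on $|\Delta|$, with the following notation. Let $s\neq\emptyset$ be a maximal face of $\Delta$. Then $\Delta':=\Delta\setminus\{s\}$ is a complex. Put $W:=I\setminus s$, and write points of $Y$ as $(a,b)\in Y_s\times Y_W$. Partition the variables of $\varphi$ as $\varphi(x;w)$, where $x=x_s$ and $w=(x_t)_{t\in\Delta'}$. Given a $\Delta$-composition $\psi$ of $\varphi$, put
\[
w(a,b):=\bigl(f_t((a,b)_t)\bigr)_{t\in\Delta'}.
\]
Thus $\psi(a,b)$ is the truth value of $\varphi(f_s(a);w(a,b))$.

\begin{lemma}\label{lem: remove}
For every formula $\theta(w;w_1,\ldots,w_\ell)$ and all $b_1,\ldots,b_\ell\in Y_W$, the relation
\[
(a,b)\longmapsto\theta\bigl(w(a,b);w(a,b_1),\ldots,w(a,b_\ell)\bigr)
\]
is a $\Delta'$-composition of $\theta$, for a grouping of the variables of $\theta$ that does not depend on $\psi$ or on the $b_i$.
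\end{lemma}
\begin{proof}
For $t\in\Delta'$, the $t$-component of $w(a,b_i)$ depends only on $a_{t\cap s}$, so it is a function of $(a,b)_t$. Group it with the $t$-component of $w(a,b)$.
\end{proof}

\subsection{Polynomial bounds in NIP theories}
We use uniform definability of types over finite sets.

\begin{fact}[\cite{CS}]\label{fac: UDTFS}
Let $T$ be NIP. For every $\varphi(x;w)$ there are $\ell\geq1$ and a finite set $\Theta$ of formulas $\theta(w;w_1,\ldots,w_\ell)$ with the following property. For every non-empty finite $A\subseteq\M^w$ and every $c\in\M^x$, there are $\theta\in\Theta$ and $\bar u\in A^\ell$ such that $\varphi(c;u)$ and $\theta(u;\bar u)$ agree for all $u\in A$.
\end{fact}

\noindent The usual statement has a single formula and assumes $|A|\geq2$. Adding $\top$ and $\bot$ to $\Theta$ covers the case $|A|=1$.

\begin{theorem}\label{thm: NIP}
Let $T$ be NIP. For every complex $\Delta$ and formula $\varphi$ there is $C$ such that
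\[
\cell_\Delta(\psi,\mu,\eps)\leq\eps^{-C}
\]
for all $\Delta$-compositions $\psi$ of $\varphi$, all product measures $\mu$ and all $0<\eps\leq1/2$.
\end{theorem}
\begin{proof}
If $\Delta=\{\emptyset\}$, then $\psi$ is constant. Otherwise use the notation of Section \ref{sec: remove}, and take $\ell$ and $\Theta$ from Fact \ref{fac: UDTFS}. Put $\delta:=\eps/3$ and $N:=\lceil C_1\delta^{-2}\rceil$, where $C_1$ depends only on $\ell$ and $|\Theta|$ and is large enough that
\begin{equation}\label{eq: N}
|\Theta|N^\ell\exp(-\delta(N-\ell))\leq\delta.
\end{equation}

Draw $b_1,\ldots,b_N$ independently from $\mu_W$. For $\sigma=(\theta,i_1,\ldots,i_\ell)\in\Theta\times[N]^\ell$, let $\psi_\sigma$ be the relation given by Lemma \ref{lem: remove} for $\theta$ and $b_{i_1},\ldots,b_{i_\ell}$. Put
\[
\err(a,\sigma):=\mu_W\{b:\psi_\sigma(a,b)\neq\psi(a,b)\}.
\]
Say that $\sigma$ \emph{fits} $a$ if $\psi_\sigma(a,b_i)=\psi(a,b_i)$ for all $i\in[N]$. By Fact \ref{fac: UDTFS}, for every $a$ we can choose some $\sigma(a)$ that fits $a$.

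Fix $a$ and $\sigma$, and condition on $b_{i_1},\ldots,b_{i_\ell}$. This determines $\err(a,\sigma)$. If $\err(a,\sigma)>\delta$, then $\sigma$ fits $a$ with probability at most $(1-\delta)^{N-\ell}$. By the union bound and \eqref{eq: N}, $\err(a,\sigma(a))>\delta$ has probability at most $\delta$. Averaging over $a$, we can therefore fix $b_1,\ldots,b_N$ so that
\[
\mathbb E_{a\sim\mu_s}\err(a,\sigma(a))\leq2\delta.
\]

Let $m:=|\Theta|N^\ell$. Each $\psi_\sigma$ is a $\Delta'$-composition of a member of $\Theta$. By induction, there is a partition of $Y$ into at most $(m/\delta)^{C'}$ $\Delta'$-cells approximating $\psi_\sigma$ with error $\delta/m$, where $C'$ depends only on $\Theta$ and $\Delta'$. Intersect these cells with $\{a:\sigma(a)=\sigma\}\times Y_W$. As $\sigma$ varies, we obtain a partition of $Y$ into at most $m(m/\delta)^{C'}$ $\Delta$-cells, which approximates $\psi$ with error at most $2\delta+m\cdot\delta/m=\eps$. Since $m$ is bounded by a polynomial in $1/\eps$, we are done.
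\end{proof}

\begin{cor}\label{cor: n=1}
For $n=1$, the bound in Theorem \ref{thm: main} can be replaced by $\eps^{-C}$.
\end{cor}
\begin{proof}
Take $\Delta$ to be the complex of proper subsets of $\{0,\ldots,k\}$.
\end{proof}

Together with Lemma \ref{lem: converse}, this also gives a proof of \cite[Theorem 3.24]{CH3} that uses neither indiscernibles nor Ramsey's theorem.

\subsection{Strong regularity in stable theories}

\begin{theorem}\label{thm: stable}
Let $T$ be stable. For every complex $\Delta$, formulas $\varphi_1,\ldots,\varphi_p$, real $\eps>0$ and function $F:\mathbb N\to(0,1]$, there is $M$ such that the following holds. Let $\psi_1,\ldots,\psi_p$ be $\Delta$-compositions of $\varphi_1,\ldots,\varphi_p$ on the same $Y$, and let $\mu$ be a product measure. Then there are $1\leq m\leq M$, partitions
\[
Y_s=A_{s,0}\sqcup A_{s,1}\sqcup\cdots\sqcup A_{s,m}\qquad(s\in\Delta),
\]
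with empty parts allowed, and functions $g_1,\ldots,g_p:Y\to\{0,1\}$ such that:
\begin{enumerate}
\item $\mu_s(A_{s,0})\leq\eps$ for every $s\in\Delta$;
\item each $g_e$ is constant on every cell $\{y:y_s\in A_{s,j_s}\text{ for all }s\in\Delta\}$;
\item $\mu\{y:g_e(y)\neq\psi_e(y)\text{ and }y_s\notin A_{s,0}\text{ for all }s\in\Delta\}\leq F(m)$ for every $e\in[p]$.
\end{enumerate}
\end{theorem}

For the proof we recall Littlestone's algorithm \cite{Li}, phrased in terms of Shelah's local rank \cite[Chapter II]{Sh}. Fix $\varphi(x;w)$, and let $\pi(x)$ be a finite set of instances of $\varphi$ and $\neg\varphi$. Put $\rk(\pi)\geq0$ if $\pi$ is consistent. Put $\rk(\pi)\geq j+1$ if, for some $u$, both $\pi\cup\{\varphi(x;u)\}$ and $\pi\cup\{\neg\varphi(x;u)\}$ have rank at least $j$. For each $j$, the condition $\rk(\pi)\geq j$ is first-order in the parameters of $\pi$. By stability, $R_\varphi:=\rk(\emptyset)$ is finite.

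The \emph{learner} tries to predict the values $\varphi(c;u)$ for an unknown $c$, along a sequence of tuples $u$. It starts with $\pi=\emptyset$, and predicts that $\varphi(c;u)$ holds exactly when
\[
\rk(\pi\cup\{\varphi(x;u)\})=\rk(\pi).
\]
After a correct prediction it keeps $\pi$. After a mistake it adds the true instance to $\pi$. Every mistake lowers the rank, and $c$ always satisfies $\pi$. So there are at most $R_\varphi$ mistakes. Moreover, the current prediction is given by a formula $\theta(u;u_1,\ldots,u_\ell)$, where $u_1,\ldots,u_\ell$ are the tuples at which mistakes were made, and $\theta$ depends only on the list of true values at these tuples.

\begin{proof}[Proof of Theorem \ref{thm: stable}]
We may assume that $F$ is non-increasing. The case $\Delta=\{\emptyset\}$ is trivial. Otherwise use the notation of Section \ref{sec: remove} for each $\psi_e$, writing $w_e(a,b)$ for the corresponding tuples. Put $R:=\sum_eR_{\varphi_e}$.

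Given $a\in Y_s$ and $b_1,b_2,\ldots\in Y_W$, run the learner for each $\varphi_e$ on $w_e(a,b_1),w_e(a,b_2),\ldots$, with true values $\psi_e(a,b_i)$. The \emph{state} after $N$ steps records, for each $e$, the indices of the mistakes and the true values there. There are at most $L(N):=(2N+1)^R$ possible states $\sigma$. By Lemma \ref{lem: remove}, the prediction for $\psi_e$ in state $\sigma$ is a $\Delta'$-composition $\psi_{e,\sigma}$ of a formula $\theta_{e,\sigma}$. The list of all the formulas $\theta_{e,\sigma}$ depends only on $N$ and $\varphi_1,\ldots,\varphi_p$.

\smallskip
\noindent\textbf{Choice of the constants.}
Let $M(N)$ be given by the induction hypothesis for $\Delta'$, this list of formulas, $\eps$ and the function
\[
F_N(m):=\frac{F(\max\{m,L(N)\})}{2L(N)}.
\]
Put
\[
M^*(N):=\max\{M(N),L(N)\},\qquad\delta(N):=F(M^*(N))/2.
\]
Let $N_0:=1$ and $N_{j+1}:=N_j+\lceil1/\delta(N_j)\rceil$. Fix an integer $J>2R/\eps$, and let $M:=\max_{j<J}M^*(N_j)$.

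\smallskip
\noindent\textbf{Choice of the sample.}
Draw $a\sim\mu_s$ and $b_1,b_2,\ldots\sim\mu_W$ independently. Call $j$ \emph{bad} if, after $N_j$ steps, the set of $b$ at which some learner would make a mistake has measure greater than $\delta(N_j)$. The state changes only at mistakes. So, given the first $N_j$ steps and that $j$ is bad, a mistake occurs in steps $N_j+1,\ldots,N_{j+1}$ with probability at least
\[
1-(1-\delta(N_j))^{1/\delta(N_j)}>1/2.
\]
There are at most $R$ mistakes altogether, hence $\sum_{j<J}\Pr[j\text{ is bad}]\leq2R$. Some $j<J$ is therefore bad with probability at most $\eps$. Put $N:=N_j$, and fix $b_1,\ldots,b_N$ so that the set $A_{s,0}$ of those $a$ for which $j$ is bad has measure at most $\eps$.

\smallskip
\noindent\textbf{The partitions.}
Partition $Y_s\setminus A_{s,0}$ according to the state $\sigma(a)$ after $N$ steps. Apply the induction hypothesis to all the $\psi_{e,\sigma}$ simultaneously. This gives $m'\leq M(N)$, partitions of $Y_t$ for $t\in\Delta'$, and functions $g_{e,\sigma}$. Put $m:=\max\{m',L(N)\}\leq M^*(N)$. Define $g_e(a,b):=g_{e,\sigma(a)}(a,b)$ for $a\notin A_{s,0}$, and $g_e(a,b):=0$ otherwise. Then (1) and (2) hold. The set in (3) has measure at most
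\[
\delta(N)+L(N)F_N(m')\leq F(m)/2+F(m)/2.\qedhere
\]
\end{proof}

\subsection{The half-simplex and NFOP$_k$}
Following \cite{ACT}, a formula $\psi(y_0,\ldots,y_k)$ has \emph{FOP$_k$} if, in some model, there are tuples $a_f$ for $f:\omega^{k-1}\to\omega$ and $b_i^t$ for $t\in[k]$, $i<\omega$, such that
\[
\psi(a_f,b^1_{i_1},\ldots,b^k_{i_k})\iff i_k\leq f(i_1,\ldots,i_{k-1}).
\]
Otherwise it is \emph{NFOP$_k$}. A theory is NFOP$_k$ if all its formulas are. We will exclude a weaker configuration, the \emph{half-simplex}
\[
S_N:=\{y\in\{-N,\ldots,N\}^{k+1}:y_0+\cdots+y_k\geq0\}.
\]
Its failure of strong regularity for $k=2$ is due to Terry and Wolf; see \cite{TW,CT2}. For general $k$ we use the multidimensional Szemer\'edi theorem \cite{FK}, in the counting form given by Varnavides' averaging argument \cite{Va}.

\begin{fact}\label{fac: Sz}
For every finite $X\subseteq\mathbb Z^k$ and $\delta>0$ there is $c>0$ such that, for all large $N$, every $A\subseteq\{-N,\ldots,N\}^k$ with $|A|\geq\delta N^k$ contains $v+tX$ for at least $cN^{k+1}$ pairs $(v,t)$ with $v\in\mathbb Z^k$ and $t\in\mathbb Z_{>0}$.
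\end{fact}

\begin{cor}\label{cor: FOP}
Let $T$ be stable, $k\geq1$ and $\varphi$ a formula. For all large $N$, the relation $S_N$ is not a $k$-ary composition of $\varphi$.

Consequently, if the reduct in Fact \ref{fac: CL} is stable and $n=1$, then $\psi$ is NFOP$_k$. This remains true if only non-decreasing functions $f$ are required in the definition of FOP$_k$.
\end{cor}
\begin{proof}
Let $\Delta$ consist of the proper subsets of $\{0,\ldots,k\}$, let $\mu$ be uniform, and put $\eps:=2^{-k-2}(3k)^{-k}$. For $m\geq1$ let $\delta_m:=k^{-k}m^{-|\Delta|}/2$. Let $c_m$ be a constant as in Fact \ref{fac: Sz} for $\delta_m$ and both of the sets $\pm\{0,e_1,\ldots,e_k\}$, where the $e_i$ are the standard basis vectors. Choose $F(m)<3^{-k-1}c_m$, and take $M$ from Theorem \ref{thm: stable}. Let $N$ be large enough for Fact \ref{fac: Sz} to apply for all $m\leq M$. Suppose that $S_N$ is a composition of $\varphi$, and take the partitions given by Theorem \ref{thm: stable}.

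The set $P:=\{y\in Y:\sum_iy_i=0\}$ has at least $(N/k)^k$ points, and deleting any one coordinate is injective on $P$. So for each $s\in\Delta$, at most $\eps(3N)^k$ points of $P$ have $y_s\in A_{s,0}$. By the choice of $\eps$, at least half of $P$ avoids all the exceptional parts. Hence some cell $Z$ built from non-exceptional parts contains at least $\delta_mN^k$ points of $P$.

Delete the coordinate $y_0$ and apply Fact \ref{fac: Sz} to $Z\cap P$. We obtain at least $c_mN^{k+1}$ pairs $(v,t)$ with $t>0$, and at least that many with $t<0$, such that
\[
v+t(e_i-e_0)\in Z\cap P\qquad\text{for all }0\leq i\leq k.
\]
For such a pair put $y:=v-te_0$. For every $i$, the point $y$ agrees with $y+te_i\in Z$ outside the $i$th coordinate. As $Z$ is a cylinder intersection, $y\in Z$. Also $\sum_iy_i=-t$, so $y$ determines $(v,t)$. Thus $Z\cap S_N$ and $Z\setminus S_N$ both have measure at least $3^{-k-1}c_m>F(m)$. This contradicts (2) and (3) of Theorem \ref{thm: stable}.

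Finally, a witness to FOP$_k$ contains every $S_N$. Indeed, take $i_t:=y_t+N$ for $1\leq t<k$, $i_k:=kN-y_k$, and the non-decreasing function $f(i_1,\ldots,i_{k-1}):=y_0+N+i_1+\cdots+i_{k-1}$.
\end{proof}

\section{Multilinear forms}\label{sec: forms}

For $n\geq2$ and a field $K$, let $T_n^K$ be the two-sorted theory of infinite-dimensional non-degenerate alternating $n$-linear spaces over models of $\Th(K)$, as in \cite{CH3}. We need the following properties of it.

\begin{fact}\label{fac: forms}
\begin{enumerate}
\item Every formula of $T_n^K$ is equivalent to a formula of the vector space reduct, applied to the variables and to the values of the form on $n$-tuples of the vector variables \cite[Theorem 2.18 and Fact 4.5]{CH3}, \cite[Lemma 5.9]{ACT}.
\item The vector space reduct is NIP if $K$ is NIP, and stable if $K$ is stable \cite[Corollary 4.4]{CH3}.
\item Given finitely many linearly independent elements of the $(n-1)$st exterior power, some vector pairs with them to give any prescribed scalars \cite[Lemma 2.5]{CH3}.
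\end{enumerate}
\end{fact}

\begin{theorem}\label{thm: forms}
Let $\chi((y_i)_{i\in I})$ be a formula of $T_n^K$, and let $\Delta$ consist of the subsets of $I$ of size at most $n$.
\begin{enumerate}
\item If $K$ is NIP, there is $C$ such that $\cell_\Delta(\chi|_Y,\mu,\eps)\leq\eps^{-C}$ for all finite sets $Y_i$ of tuples in a model, all product measures $\mu$ and all $0<\eps\leq1/2$.
\item If $K$ is stable, the relations $\chi|_Y$ satisfy the conclusion of Theorem \ref{thm: stable}.
\item The theory $T_n^K$ is NFOP$_n$ if and only if $K$ is stable.
\end{enumerate}
\end{theorem}
\begin{proof}
By Fact \ref{fac: forms}(1), all the relations $\chi|_Y$ are $n$-ary compositions of one formula of the vector space reduct. So (1), (2) and the ``if'' direction of (3) follow from Fact \ref{fac: forms}(2), Theorems \ref{thm: NIP} and \ref{thm: stable}, and Corollary \ref{cor: FOP}.

For the converse we argue as in \cite{ACT}. Suppose a field formula $\theta$ satisfies $\theta(c_i,c_j')\iff j\leq i$ for some tuples $c_i,c'_j$ in a saturated model. Choose jointly linearly independent vectors $b_i^t$ for $t\in[n-1]$ and $i<\omega$. By Fact \ref{fac: forms}(3) and compactness, for each $f:\omega^{n-1}\to\omega$ there is a tuple of vectors $a_f$ such that, coordinatewise,
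\[
\langle b^1_{i_1},\ldots,b^{n-1}_{i_{n-1}},a_f\rangle=c_{f(i_1,\ldots,i_{n-1})}.
\]
Then $\theta(\langle y_1,\ldots,y_{n-1},y_0\rangle,y_n)$ has FOP$_n$.
\end{proof}

Part (1) strengthens the $n$-dependence proved in \cite[Theorem 4.1]{CH3}, and part (3) was known for $n=2$ \cite{ACT}. By the same argument, a $k$-ary composition over $T_n^K$ is a $kn$-ary composition over the vector space reduct. So Theorem \ref{thm: main} holds with a polynomial bound for the $n$-dependent theories $T_n^K$ with $K$ NIP.

\section{Discussion}\label{sec: discussion}

\subsection{The Array Shattering Lemma}
For an NIP theory and a formula $\varphi$, part $(2)_k$ of \cite[Lemma 3.23]{CH3} gives $\eps>0$ such that, for large $N$ and any fixed array $\bar\delta$, there are fewer than $2^{N^{k-\eps}}$ sets of the form
\begin{equation}\label{eq: array}
\bigl\{\bar i\in[N]^k:\varphi\bigl(\zeta^1_{\bar i_{[k]\setminus\{1\}}},\ldots,\zeta^k_{\bar i_{[k]\setminus\{k\}}},\delta_{\bar i}\bigr)\bigr\}
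\end{equation}
as the arrays $\bar\zeta^t$ vary. Part $(1)_k$ is a variant with a moving index $j$. It bounds by $2^{N^{k-1-\eps}}$ the number of subsets of $[N]^{k-1}$ that occur as $j$ ranges over a suitable long interval. For $k=2$ the bound in $(1)_2$ can be made polynomial \cite[Lemma 3.25]{CH3}, and Problem 3.26(1) there asks for better bounds in general. No comparable improvement is possible for $k\geq3$.

\begin{prop}\label{prop: sharp}
For every $\alpha>0$ there is a stable structure with a binary relation $E$ such that, for all large $N$, there are at least $2^{N^{2-\alpha}}$ sets of the form $\{(i,j)\in[N]^2:E(u_i,v_j)\}$.

Consequently, the constant $\eps$ in $(2)_k$ for $k\geq2$, and in $(1)_k$ for $k\geq3$, cannot be chosen independently of the theory and the formula.
\end{prop}
\begin{proof}
Fix an irrational $\beta$ with $0<\beta<\min\{\alpha,1\}$. The almost sure theory $T_\beta$ of the random graphs $G(m,m^{-\beta})$ is complete \cite{SS} and stable \cite{BS}. Enumerate it as $\sigma_1,\sigma_2,\ldots$, and let $\mathcal G_N$ be the set of graphs on $[2N]$ satisfying $\sigma_1,\ldots,\sigma_{t(N)}$. Here $t(N)\to\infty$ slowly enough that $\mathcal G_N$ has probability at least $1/2$ in $G(2N,p)$, where $p:=(2N)^{-\beta}$. Let $\M$ be the disjoint union of all graphs in all the $\mathcal G_N$, with the edge relation $E$ and the equivalence relation whose classes are the summands.

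Each $\sigma_i$ holds in all sufficiently large classes. So in any model of $\Th(\M)$, each class is finite or a model of $T_\beta$, hence stable. Let $\M'$ be a model of size $2^{\aleph_0}$. By the usual back-and-forth argument for disjoint unions, the type over $\M'$ of an element $a$ is determined as follows. If the class of $a$ meets $\M'$, it is determined by this class and the type of $a$ within it over its intersection with $\M'$. Otherwise it is determined by the type of $a$ within its class over $\emptyset$. This gives at most $2^{\aleph_0}$ types, so $\M$ is stable.

For large $N$ we have $p\leq1/2$, so every pattern of edges between $[N]$ and $[2N]\setminus[N]$ has probability at most $(1-p)^{N^2}\leq\exp(-pN^2)$. Hence the graphs in $\mathcal G_N$ exhibit at least $\exp(pN^2)/2\geq2^{N^{2-\alpha}}$ patterns, for large $N$.

For the last assertion let $\varphi$ be $E(y_1,y_2)$, with dummy variables. In \eqref{eq: array} the $N^{k-2}$ slices with $i_3,\ldots,i_k$ fixed can be chosen independently, which gives at least $2^{N^{k-\alpha}}$ sets. In $(1)_k$, take the indiscernible array to be constant. For each $j$ separately, the same construction produces any of at least $2^{N^{k-1-\alpha}}$ subsets of $[N]^{k-1}$. List these sets periodically in $j$. If the range of $j$ is long enough, every interval allowed in $(1)_k$ contains a full period.
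\end{proof}

\subsection{The number of cells}

\begin{remark}\label{rem: order}
A bound of at least a power of $1/\eps$ is necessary, already for $k=n=1$. Consider $<$ on $[N]^2$ with the uniform measure, and a partition into $m\leq N/2$ rectangles. If a rectangle contains $t$ diagonal points, it contains $\binom t2$ points on each side of the diagonal. By convexity, the total error is at least $1/(2m)-1/(2N)\geq1/(4m)$.
\end{remark}

In Theorem \ref{thm: VC}, one factor $\log(1/\eps)$ is the cost of sampling a box, and the other is the number of rounds of boosting. Over NIP theories, Fact \ref{fac: UDTFS} allows us to avoid boosting. We do not know whether it can be avoided in general.

\begin{problem}\label{prob}
Does Theorem \ref{thm: VC} hold with $\cell(H,\mu,\eps)\leq\eps^{-C}$ for $r\geq2$? If not, does Theorem \ref{thm: main} nevertheless hold with a polynomial bound for all $n$?
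\end{problem}

\end{document}
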